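# A Vandermonde proof of the Katok–Katok–Rodriguez Hertz entropy gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Katok, S. Katok and F. Rodriguez Hertz proved that the Fried average entropy of a Cartan action on $\mathbb T^n$ is at least $0.089$ and exceeds $0.000752\,e^{0.244n}$. Their proof uses analytic regulator bounds and tables of number fields. We give a short elementary proof with better constants. Its arithmetic input is that a nonzero integer determinant has absolute value at least one. The same proof settles their conjecture on intermediate entropies. We also recover their dichotomy for smooth maximal rank actions, with the exact constant for slow entropy.

## 1. Results

For a measure-preserving action $\beta$ of $\mathbb Z^\ell$, let $h(t)$, $t\in\mathbb R^\ell$, be the entropy of the time-$t$ map of its suspension. The *Fried average entropy* is
$$h^*(\beta)=\frac{2^\ell}{\ell!\,\operatorname{vol}\{t:h(t)\le1\}}.$$
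A *Cartan action* is an action $t\mapsto A^t$ of $\mathbb Z^{n-1}$ by automorphisms of $\mathbb T^n$, $n\ge3$, with Haar measure, such that $A^t$ is hyperbolic for $t\ne0$. Affine actions with such a linear part, and their finite quotients, have the same entropy function. Theorem 1 therefore covers them too.

### Previous results

The main estimate of [KKR, Theorem 3.1] is that every Cartan action $\alpha$ satisfies
$$h^*(\alpha)\ge0.089,\qquad h^*(\alpha)>0.000752\,e^{0.244n}.$$
The proof expresses $h^*(\alpha)$ through the regulator of a totally real field. It then applies Zimmert's inequality [Z], which rests on the functional equation of partial zeta functions. The constant $0.089$ also requires Friedman's analytic formula [F], discriminant bounds, tables of fields for $n\le7$, and a numerical optimization for $8\le n\le16$. I know of no other proof.

The difficulty is that the regulator must be shown to grow roughly like $2.553^n$. Pohst's elementary method [Po] gives about $1.406^n$ (see [CFS, §1]), and Skoruppa's short theta-series proof [S] also gives too small an exponent.

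### What is new

**Theorem 1.** *Let $\alpha$ be a Cartan action on $\mathbb T^n$. Its restriction $\beta$ to any subgroup of rank $\ell\ge1$ satisfies*
$$h^*(\beta)>0.7\,n^{-5/2}e^{0.429\,\ell}.\tag{1}$$
*The action itself satisfies*
$$h^*(\alpha)>0.09,\qquad h^*(\alpha)>0.008\,e^{0.244n}.\tag{2}$$

The proof, which is all of §2, is the main contribution. It counts lattice points in the entropy ball using Hadamard's inequality and convexity. It uses no zeta or theta functions, regulators, discriminant bounds or tables of fields, and no formula for the volume of the ball.

Inequality (1) is exponential in $n$ whenever $\ell\ge\delta n$, for any fixed $\delta>0$. This proves Conjecture 2 of [KKR], which asks for exponential growth when $\ell\ge(0.654\ldots)n$.

As in [KKR], the arithmeticity theorem of [KR] transfers the estimate to smooth actions. Write $sh$ for slow entropy, defined in §3, and put
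$$v_k=\operatorname{vol}\{y\in[-1,1]^k:|y_1+\dots+y_k|\le1\}.$$

**Theorem 2.** *Let $\alpha$ be a $C^{1+\theta}$ action of $\mathbb Z^k$, $k\ge2$, on a closed manifold of dimension $n=k+1$, with a weakly mixing invariant probability measure. Either $h^*(\alpha)=sh(\alpha)=0$, or (2) holds and*
$$sh(\alpha)=c(k)\binom{2k}{k}^{1/k}h^*(\alpha)^{1/k}>0.15\,n,\qquad c(k)=\frac{n}{2v_k^{1/k}}\in\Big[\frac n4,\frac k2\Big].\tag{3}$$

This is the dichotomy of [KKR, Corollaries 3.1 and 4.1], where $c(k)$ is only located in $[k/4,k/2]$. We find its value by proving their Conjecture 3. Sections 3 and 4 are needed only for Theorem 2.

I do not claim a better asymptotic regulator bound: Zimmert's inequality, optimized as $n\to\infty$, has a larger exponent than (1) in full rank. Nor do I address the conjectured sharp minimum $0.330027\ldots$, which [KKR] checks from tables for $n\le7$.

**Sources of the ideas.** Combining a box principle at one place with Vandermonde determinants at the others comes from Loher and Masser's count of points of bounded height [LM]. The product formula in the chordal metric, and the gain at real places, appear in [FPP]. Averaging over translates is Blichfeldt's device, and the use of the density $e^{-\|t\|}$ follows Meyer and Pajor [MP]. Lemma 1 bounds the size of a set by its *mean* height rather than its largest height, which is what lets us dispense with tables in small dimensions.

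## 2. Proof of Theorem 1

### Notation and standard facts

Triangularize the matrices $A^t$ simultaneously, with diagonal entries $\lambda_1(t),\dots,\lambda_n(t)$. Extend $\chi_j=\log|\lambda_j|$ linearly to $\mathbb R^{n-1}$. Then $\sum_j\chi_j=0$, and the entropy formula for toral automorphisms reads
$$h(t)=\tfrac12\|t\|,\qquad \|t\|:=\sum_{j=1}^n|\chi_j(t)|.$$

We recall why $\|\cdot\|$ is a norm and the $\lambda_j$ are real. A bound on $\|t\|$ leaves finitely many characteristic polynomials for $A^t$. It therefore leaves finitely many $t\in\mathbb Z^{n-1}$, because $\lambda_1$ is injective by hyperbolicity. So $(\chi_1,\dots,\chi_n)$ embeds $\mathbb Z^{n-1}$ discretely, and is an isomorphism from $\mathbb R^{n-1}$ onto $\Pi=\{y\in\mathbb R^n:\sum y_j=0\}$. In particular some $A^t$ has eigenvalues of distinct moduli. They are real, and a real eigenbasis of this matrix diagonalizes the whole action.

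If $B\ne B'$ are two of the matrices $\pm A^t$, then $B^{-1}B'$ is either $-I$ or hyperbolic. So $B-B'$ is a nonsingular integer matrix, and
$$|\det(B-B')|\ge1.\tag{4}$$

Identify the given subgroup with $\mathbb Z^\ell$, and restrict the $\chi_j$ to its span $\mathbb R^\ell$. Put
$$K=\{t\in\mathbb R^\ell:\|t\|\le1\},\qquad S(t)=\sum_{j=1}^n\log\cosh\chi_j(t).$$
Thus $h^*(\beta)=1/(\ell!\operatorname{vol}K)$. Let $G_n$ be the geometric mean of the numbers $b-a$, for integers $1\le a<b\le n$. Their arithmetic mean is $(n+1)/3$, so $1\le G_n\le(n+1)/3$.

### Counting

**Lemma 1.** *For every set $F\subset\mathbb Z^\ell$ of $N\ge1$ points and every $x\in\mathbb R^\ell$,*
$$\log N\le\log(\pi nG_n)+\bar S,\qquad\text{where } \bar S=\frac1N\sum_{t\in F}S(t-x).$$

*Proof.* Since $S\ge0$, we may assume $2N\ge n$. To each of the $2N$ matrices $B=\pm A^t$, $t\in F$, attach real numbers $u_j$ and points $z_j(B)$ of the unit circle by
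$$u_j=\pm\lambda_j(t)e^{-\chi_j(x)},\qquad z_j(B)=\frac{u_j-i}{u_j+i}.$$
Since $|u_j|=e^{\chi_j(t-x)}$ and $\sum\chi_j=0$, we have $\prod_j(1+u_j^2)=2^ne^{S(t-x)}$. So for $B'=\pm A^{t'}\neq B$, inequality (4) gives
$$\prod_{j=1}^n|z_j(B)-z_j(B')|=\prod_{j=1}^n\frac{2|u_j-u_j'|}{\sqrt{(1+u_j^2)(1+u_j'^2)}}\ \ge\ e^{-(S(t-x)+S(t'-x))/2}.\tag{5}$$

Label the matrices $B_r$, $r\in\mathbb Z/2N\mathbb Z$, in the cyclic order of the distinct points $z_1(B)$. Let $D_j$ be the geometric mean of the distances
$$|z_j(B_{r+a})-z_j(B_{r+b})|,\qquad r\in\mathbb Z/2N\mathbb Z,\quad1\le a<b\le n.$$
Every matrix occurs equally often, so (5) gives $D_1\cdots D_n\ge e^{-\bar S}$.

For fixed $r$ and $j$, the product over $a<b$ is the modulus of an $n\times n$ Vandermonde determinant with entries of modulus one. By Hadamard's inequality it is at most $n^{n/2}$. Hence $D_j\le n^{1/(n-1)}$, and $D_2\cdots D_n\le n$.

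For fixed $a<b$, the $2N$ arcs from $z_1(B_{r+a})$ to $z_1(B_{r+b})$ cover the circle $b-a$ times. Their mean length is thus $\pi(b-a)/N$. By the AM–GM inequality, $D_1\le\pi G_n/N$.

Altogether, $e^{-\bar S}\le\pi nG_n/N$. ∎

### The mean of $S$ on the entropy ball

Let
$$\kappa=\int_0^\infty e^{-s}\log\cosh s\,ds=\int_0^\infty e^{-s}\tanh s\,ds=\int_0^1\frac{1-w^2}{1+w^2}\,dw=\frac\pi2-1.$$

**Lemma 2.** *The mean of $S$ on $\Omega=(\ell+1)K$ is at most $\kappa\ell$.*

*Proof.* Let $U$ be uniformly distributed on $K$. Let $\rho>0$ be independent of $U$, with density $r^\ell e^{-r}/\ell!$. Then $Y=\rho U$ has density proportional to $\int_{\|y\|}^\infty e^{-r}dr=e^{-\|y\|}$. Also $\mathbb E\rho=\ell+1$ and $\mathbb E\|U\|=\ell/(\ell+1)$, so $\mathbb E\|Y\|=\ell$.

The density of $\chi_j(Y)$ is $e^{-|s|}g(s)$, where $g$ is a constant times a marginal of $\exp(-\sum_{i\ne j}|\chi_i|)$. Marginals of log-concave functions are log-concave [Pr]. Since $g$ is also even, it is nonincreasing on $[0,\infty)$.

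The convex function $\psi(s)=\log\cosh s-\kappa s$ is negative on an interval $(0,s_0)$ and positive on $(s_0,\infty)$. By the choice of $\kappa$, we have $\int_0^\infty\psi(s)e^{-s}ds=0$. Therefore
$$\mathbb E\,\psi(|\chi_j(Y)|)=2\int_0^\infty\psi(s)e^{-s}\big(g(s)-g(s_0)\big)\,ds\le0.$$
Summing over $j$ gives $\mathbb ES(Y)\le\kappa\,\mathbb E\|Y\|=\kappa\ell$. As $S$ is convex, Jensen's inequality in $\rho$ gives $\mathbb ES((\ell+1)U)\le\mathbb ES(Y)$. ∎

### Averaging over translates

Let $N(x)$ be the number of lattice points in $x+\Omega$. With $0\log0=0$, Lemma 1 says
$$N(x)\log N(x)\le N(x)\log(\pi nG_n)+\sum_{t\in\mathbb Z^\ell\cap(x+\Omega)}S(t-x).$$
Integrate over $x\in[0,1)^\ell$. The integral of $N$ is $V=\operatorname{vol}\Omega$. The integral of the last sum is $\int_\Omega S$, which is at most $\kappa\ell V$ by Lemma 2. The integral of the left side is at least $V\log V$, by convexity. Hence $V\le\pi nG_ne^{\kappa\ell}$, that is,
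$$\boxed{\,h^*(\beta)\ge\frac{(\ell+1)^\ell}{\ell!}\cdot\frac{e^{-\kappa\ell}}{\pi nG_n}\,}\tag{6}$$

### The constants

The inequality $m!\le m^{m+1/2}e^{1-m}$, with $m=\ell+1\le n$, gives $(\ell+1)^\ell/\ell!\ge e^\ell/\sqrt n$. Also $G_n\le(n+1)/3\le4n/9$. Since $9/(4\pi)>0.7$ and $1-\kappa>0.429$, (6) implies (1).

Now take $\ell=n-1$. From $e^x\ge ex$ we get $e^{0.074n}>n/5$, so $e^{0.185n}>n^{5/2}/56$. Then (1) gives
$$h^*(\alpha)>0.45\,n^{-5/2}e^{0.429n}>0.008\,e^{0.244n}.$$

For the absolute bound, (6) and $G_n\le(n+1)/3$ give
$$h^*(\alpha)\ge L_n:=\frac{3n^{n-1}e^{-\kappa(n-1)}}{\pi\,(n+1)!}.$$
Here $e^{-\kappa}=0.565075\ldots$, and the values $L_3,\dots,L_7$, truncated to four places, are
$$0.1143,\quad0.0918,\quad0.0845,\quad0.0848,\quad0.0907.$$
The ratio $L_{n+1}/L_n=(1+\frac1n)^n\frac n{n+2}e^{-\kappa}$ increases with $n$, and $L_7>L_6$. So $L_n>0.09$ unless $n=5$ or $6$. In those two cases
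$$G_5=288^{1/10}<1.8,\qquad G_6=34560^{1/15}<2.1,$$
that is, $G_n<0.9\,(n+1)/3$. Then (6) gives $h^*(\alpha)>L_n/0.9>0.09$. Theorem 1 is proved. ∎

## 3. Slow entropy of Cartan actions

We recall the definition from [KT, KKR]. For a norm $p$ on $\mathbb R^k$, let $F_s=\{t\in\mathbb Z^k:p(t)\le s\}$. For a finite partition $\xi$, the *name* of $x$ is $(\xi(\alpha(t)x))_{t\in F_s}$. Let $N_\xi(s,\varepsilon)$ be the least number of normalized Hamming balls of radius $\varepsilon$ that cover the names of a set of measure at least $1-\varepsilon$. Then
$$sh(p)=\sup_\xi\lim_{\varepsilon\to0}\limsup_{s\to\infty}\frac{\log N_\xi(s,\varepsilon)}s,\qquad sh(\alpha)=\inf_p\frac{sh(p)}{\operatorname{vol}\{p\le1\}^{1/k}}.$$

We use a standard upper bound.

**(U)** *Suppose that for each $\delta>0$ and all large $s$, a set of measure at least $1-\delta$ is covered by $e^{cs+o(s)}$ sets $Q$ with $\operatorname{diam}\alpha(t)Q<\delta$ for all $t\in F_s$. Then $sh(p)\le c$.*

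Indeed, choose compact subsets of the atoms of $\xi$ of total measure greater than $1-\varepsilon^2/4$. Take $\delta<\varepsilon/2$ smaller than their mutual distances. By Markov's inequality, for $x$ outside a set of measure $\varepsilon/2$, the point $\alpha(t)x$ lies in these compact sets for all but a fraction $\varepsilon/2$ of $t\in F_s$. Two such points in one $Q$ have $\varepsilon$-close names.

The next formula is known ([KKR, §4.2]; see [DQ] for a generalization). We prove it to keep the paper self-contained.

**Lemma 3.** *For an affine Cartan action on $\mathbb T^n$, or its quotient by $\pm I$,*
$$sh(p)=\sum_ja_j,\qquad a_j=\max_{p(t)\le1}\chi_j(t).$$

*Proof.* For the upper bound, apply (U) to boxes in the eigenbasis whose sides are a small constant times $e^{-sa_j}$.

For the lower bound, fix a small $\eta>0$. For large $s$, choose a set $T\subset F_{(1-\eta)s}$ of $O(s)$ points, connected by unit steps, that contains $0$ and, for each $j$, a point where $\chi_j\ge(1-2\eta)sa_j$. Let $\zeta$ be the grid partition of $\mathbb T^n$ into cubes of side $1/(2m)$, with $m$ large. Write $\zeta^T=\bigvee_{t\in T}\alpha(-t)\zeta$.

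Let $x,y$ lie in one atom of $\zeta^T$, and let $w$ be the shortest lift of $x-y$. By induction along $T$, $A^tw$ is the shortest lift of $\alpha(t)x-\alpha(t)y$ for all $t\in T$. Hence each atom has measure $O(e^{-(1-2\eta)s\sum a_j})$.

On the torus put $\xi=\zeta$. On the quotient, let $\xi$ record the cubes containing $x$ and all $\alpha(\pm e_i)x$, up to one common sign. No cube is its own negative, so an atom of $\xi^T$ lifts into two atoms of $\zeta^T$. In both cases the Shannon entropy satisfies
$$H(\xi^T)\ge(1-2\eta)s\sum_j a_j-O(1).$$

Assign to each point the centre of a covering Hamming ball that contains its name, or an arbitrary centre if there is none. This predicts $\xi(\alpha(t)x)$ with error probability at most $2\varepsilon$, on average over $t\in F_s$. Averaging over $v\in F_{\eta s}$ gives a translate $T+v\subset F_s$ on which the average error probability is at most $2\varepsilon|F_s|/|F_{\eta s}|=O_\eta(\varepsilon)$. By invariance and Fano's inequality,
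$$H(\xi^T)=H(\xi^{T+v})\le\log N_\xi(s,\varepsilon)+o_{\varepsilon\to0}(1)\,|T|.$$
Divide by $s$. Let $s\to\infty$, then $\varepsilon\to0$, then $\eta\to0$. ∎

**Proof of (3) for these actions.** Let $k=n-1$ and $R=|\det(\chi_1,\dots,\chi_k)|$. Give $\Pi$ the measure $dy_1\cdots dy_k$, which is invariant under permutations of all $n$ coordinates. Put
$$v(a)=\operatorname{vol}\{y\in\Pi:|y_j|\le a_j\text{ for all }j\}.$$
The function $v^{1/k}$ is symmetric and homogeneous of degree one. It is concave by the Brunn–Minkowski inequality. Averaging over permutations therefore gives
$$v(a)^{1/k}\le\frac{\sum_j a_j}{n}\,v_k^{1/k}.\tag{7}$$
With $a_j$ as in Lemma 3, we have $\operatorname{vol}\{p\le1\}\le v(a)/R$. Both inequalities are equalities for $p=\max_j|\chi_j|$. So this norm is a minimizer, as [KKR, Conjecture 3] predicts, and
$$sh(\alpha)=n\,(R/v_k)^{1/k}.\tag{8}$$
Clearly $v_k\le2^k$. Taking $a=(1,\dots,1,k)$ in (7), for which $v(a)=2^k$, gives $v_k^{1/k}\ge n/k$. Thus $n/2\le nv_k^{-1/k}\le k$, and (8) contains [KKR, Theorem 4.1].

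Finally, apply Fourier inversion to the $n$-fold convolution of $e^{-|s|}$ at $0$:
$$\frac1{h^*(\alpha)}=\int_{\mathbb R^k}e^{-\|t\|}dt=\frac1{2\pi R}\int_{\mathbb R}\Big(\frac2{1+\omega^2}\Big)^nd\omega=\frac1{2^kR}\binom{2k}k.$$
With (8), this is the identity in (3). The inequality in (3) follows from $c(k)\ge n/4$, $\binom{2k}k\ge2^k$ and $h^*(\alpha)^{1/k}>0.3$. ∎

## 4. Proof of Theorem 2

We use the same background from smooth dynamics as [KKR]. The entropy function is a seminorm [H, BRW], so $h^*(\alpha)=0$ exactly when $h(t)=0$ for some $t\ne0$. We also use the following theorem, which involves no numerical entropy bound.

**Arithmeticity theorem** [KR, Theorem 1, weakly mixing case]. *In the setting of Theorem 2, suppose that any $k$ of the $k+1$ Lyapunov functionals are linearly independent, and that some element has positive entropy. Then $\alpha$ is measurably isomorphic to an affine Cartan action on $\mathbb T^n$, or to the quotient of one by $\pm I$.*

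**The case $h^*(\alpha)>0$.** Suppose $k$ of the Lyapunov functionals vanished at some $t\neq0$. Then one of $\pm t$ would have no positive exponent, and hence zero entropy by Ruelle's inequality. This is impossible, so the arithmeticity theorem applies. Both entropies are isomorphism invariants, so Theorem 1 and §3 give (2) and (3).

This case does not use compactness. It holds equally for the uniformly $C^{1+\theta}$ actions on noncompact manifolds allowed in [KR].

**The case $h^*(\alpha)=0$.** We must show that $sh(\alpha)=0$. In [KKR] this is written out only for affine actions, so we supply the general argument.

Let $\hat\alpha$ be the suspension, on a compact manifold of dimension $d$. Let $f=\hat\alpha(t)$, $t\ne0$, have zero entropy. Its Lyapunov exponents are constant almost everywhere. Fix $r,\delta>0$, and take $\gamma>0$ small, with $(1-2\gamma)^{-2}\le e^r$.

Pesin's charts [BP, §5.6] provide a measurable $q>0$ with $q(f^{\pm1}x)\ge e^{-\gamma}q(x)$, and a chart centred at $x$ on $B(x,q(x))$ for almost every $x$. The chart multiplies distances by a factor between a fixed positive constant and $1/q(x)$. In these charts $f$ is a linear map $\Lambda^-\oplus\Lambda^+$ plus a $\gamma$-Lipschitz map, where
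$$|\Lambda^-w|\le(1-3\gamma)|w|,\qquad|\Lambda^+w|\ge(1-\gamma)|w|.$$
The two blocks correspond to the negative and the nonnegative exponents, and we use the maximum of the two block norms.

Choose $P=\{q\ge q_0\}$ of measure greater than $1-\delta/3$. Following Mañé [M], cut the part of $P$ with return time $\tau$ into $e^{O(\tau)}$ pieces of diameter less than $q_0(e^\gamma\operatorname{Lip}f)^{-\tau}$. With the complement of $P$, these pieces form a partition $\mathcal P$. It has finite entropy because $\tau$ is integrable.

Since $f$ has zero entropy, $H(\bigvee_{|i|\le m}f^{-i}\mathcal P)=o(m)$. So a set of measure at least $1-\delta$ is covered by $e^{o(m)}$ atoms $Q$ of this join with $f^{\pm m}Q\subset P$.

For $x,y\in Q$ and $|i|\le m$, the point $f^iy$ lies in the chart at $f^ix$. Call its coordinates $w_i=(w_i^-,w_i^+)$. Once $|w_i^+|\ge|w_i^-|$ holds, it persists, and $|w_{i+1}|\ge(1-2\gamma)|w_i|$. Before that time, $|w_i|$ is nonincreasing. Hence
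$$|w_i|\le e^{rm}\max(|w_{-m}|,|w_m|).$$
Divide $Q$ into $O(e^{6drm})$ pieces whose images under $f^{\pm m}$ have diameter at most $e^{-3rm}$. Their images under every $f^i$, $|i|\le m$, then have diameter $O(e^{-2rm})$.

Choose $b>0$, independent of $r$, with $\operatorname{Lip}\hat\alpha(u)=O(e^{b|u|})$. Let $p$ be the norm whose unit ball is
$$Z=[-1,1]\,t+\{u\perp t:|u|\le r/b\}.$$
The images of our pieces under $\hat\alpha(u)$, $u\in mZ$, have diameter $O(e^{-rm})$. By Fubini's theorem the pieces cover measure at least $1-\delta$ in some fibre of the suspension, where $\mathbb Z^k$ acts by $\alpha$. So (U) gives $sh(p)\le6dr$. Since $\operatorname{vol}Z$ is a constant times $r^{k-1}$, we obtain $sh(\alpha)=O(r^{1/k})$. Let $r\to0$. ∎
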